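\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{titlesec}
\titleformat{\subsection}[runin]{\normalfont\large\bfseries}{\thesubsection}{0.5em}{}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\MC}{\mathcal{C}}
\newcommand{\MD}{\mathcal{D}}
\newcommand{\MS}{\mathcal{S}}
\newcommand{\comb}{\mathrm{comb}}
\DeclareMathOperator{\im}{im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of the matroid decomposition of\\ consecutive forest hypergraph varieties}
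\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Clarke, Grace, Mohammadi and Motwani on consecutive forest hypergraphs: (1) the minimal matroids of such a hypergraph are indexed by prime collections; (2) their varieties are the irreducible components of the hypergraph variety; and (3) they are realizable over the reals, in fact over the rationals. The proof uses one polynomial parametrization and one deformation, which moves a single zero column. The same two tools determine exactly the irreducible components of the combinatorial closure of a forest-like configuration.
\end{abstract}

{\hypersetup{linkcolor=black}\setcounter{tocdepth}{1}\tableofcontents}

\section{Introduction}

This note concerns a family of determinantal varieties whose components are described by matroids. Let $G$ be a forest on $[n]=\{1,\dots,n\}$ and let $d\ge3$. The \emph{consecutive forest variety} $V_{\Delta_G}$ consists of the complex $d\times n$ matrices of rank at most $3$ in which the three columns along each two-edge path of $G$ are linearly dependent. When $G$ is a path and $d=3$, it is a variety of adjacent minors and was decomposed by Ho\c{s}ten and Sullivant \cite{HS}. For an arbitrary forest, Clarke, Grace, Mohammadi and Motwani attach a matroid $M_\MS$ to each \emph{prime collection} $\MS$ of vertices and edges; see Definitions~\ref{def:prime} and~\ref{def:MS}. Their main result is the following \cite[Theorems~6.11, 6.20 and~6.22]{CGMM}, where realizability is stated over $\mathbb R$.

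\begin{theorem*}[Theorem~\ref{thm:main}]
As $\MS$ ranges over the prime collections for $G$, the matroids $M_\MS$ are exactly the minimal matroids for $\Delta_G$. They are realizable over $\QQ$, and $V_{\Delta_G}=\bigcup_\MS V_{M_\MS}$ is an irredundant irreducible decomposition.
\end{theorem*}

The proof in \cite{CGMM}, the only one known to us, goes from matroids to varieties. It first classifies the minimal matroids, which expresses $V_{\Delta_G}$ as the union of their \emph{combinatorial closures}. These closures can be reducible. They are therefore decomposed by a perturbation procedure \cite[\S5]{CGMM}, and the pieces are shown to be irreducible by adding one line at a time \cite[\S4]{CGMM}. Finally, the extra pieces are discarded through an iterative modification of prime collections \cite[Proposition~6.19]{CGMM}.

We argue in the opposite direction, and the extra pieces never arise.

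\medskip
\noindent\textbf{Strategy of proof.}
\begin{itemize}
\item[(i)] Parametrize by cross products the variety of any point and line configuration whose incidence graph is a forest. This proves irreducibility, and at the same time covers every degeneration that creates no new zero column (\S\ref{sec:config}).
\item[(ii)] View a prime collection as a two-coloring of the edges of a subforest of $G$. The components of one color are the points of such a configuration, and those of the other color are its lines (\S\ref{sec:prime}).
\item[(iii)] Given a matrix in $V_{\Delta_G}$, replace each superfluous zero column by a small multiple of a neighboring column, and apply (i). This yields the decomposition, from which the classification of minimal matroids follows (\S\ref{sec:decomp}).
\end{itemize}

The statement in the introduction of \cite{CGMM} also covers the non-central components of the combinatorial closures. Although our proof does not use them, we recover this part too, in a sharper form. The result of \cite[Theorem~5.14]{CGMM}, extended to cactus configurations in \cite[Theorem~3.16]{LMV}, lists candidates for the components. We determine which candidates occur, a classification anticipated but not stated in \cite[Remark~5.15]{CGMM}.

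\begin{theorem*}[Theorem~\ref{thm:comb} and Corollary~\ref{cor:redundant}]
The components of the combinatorial closure of a forest-like configuration are obtained by turning a set $J$ of points into loops. A set $J$ occurs if and only if each of its points lies on at least three lines having two or more points outside $J$. For the minimal matroids $M_\MS$, the components with $J\neq\emptyset$ are redundant in $V_{\Delta_G}$.
\end{theorem*}

Several of the individual steps have precedents. Choosing vectors one at a time, each orthogonal to its earlier neighbors, goes back to Lov\'asz, Saks and Schrijver \cite{LSS}. The closest work to step~(i) is that of Liwski \cite[\S3]{Liw}, who decomposes the variety of orthogonal representations of a forest. He proves that its nowhere-zero part is irreducible, builds a generic member greedily, and removes redundant strata by moving a zero vector. Proposition~\ref{prop:config} adapts the first two arguments to incidence graphs. Its realizability and irreducibility assertions are known \cite[Proposition~5.7 and Corollary~5.8]{CGMM}, and are generalized in \cite{LM}. Zero patterns are also used to decompose grid hypergraph varieties in \cite{AALMS}. Propagating a plane along a path appears in \cite[\S3]{HS}, and the local moves and test triples in \S\ref{sec:decomp} are versions of those applied to matroids in \cite[Lemmas~6.15--6.18]{CGMM}. Our simplification comes from the description in step~(ii), and from observing that step~(i) turns these moves into inclusions of varieties. None of the cited results is assumed below.

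\medskip
\noindent\textbf{Outline of paper.} Notation is fixed in \S\ref{sec:pre}. The parametrization is given in \S\ref{sec:config}, and the main theorem is proved in \S\ref{sec:forest}. Combinatorial closures are treated in \S\ref{sec:comb}.

\section{Preliminaries}\label{sec:pre}

\subsection{Hypergraph varieties.}
Fix $d\ge3$. We write $x_1,\dots,x_n$ for the columns of $X\in\CC^{d\times n}$ and $\langle\,\cdot\,\rangle$ for linear span. For a hypergraph $\Delta$ on $[n]$, the variety $V_\Delta$ consists of the matrices in which each edge of $\Delta$ indexes dependent columns. The minors expressing these conditions generate the ideal $I_\Delta$.

\begin{definition}
A \emph{$2$-path} of a forest $G$ on $[n]$ is the vertex set of a path with two edges. The \emph{consecutive forest hypergraph} $\Delta_G$ consists of the inclusion-minimal sets among the $2$-paths of $G$ and the $4$-subsets of $[n]$.
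\end{definition}

\subsection{Matroid varieties.}
We use only the basic properties of rank and flats; see \cite{Oxley}. Let $M_X$ be the matroid of the columns of $X$. A matroid $M$ on $[n]$ has \emph{realization space} $\Gamma_M=\{X\in\CC^{d\times n}:M_X=M\}$. The Zariski closure of $\Gamma_M$ is the \emph{matroid variety} $V_M$, with ideal $I_M$.

\subsection{Minimal matroids.}
Write $M\le N$ if every dependent set of $M$ is dependent in $N$, and $\Delta\le N$ if every edge of $\Delta$ is dependent in $N$. The minimal elements of $\{N:\Delta\le N\}$ are the \emph{minimal matroids} for $\Delta$. The \emph{combinatorial closure} of $M$ is
\[
V_M^{\comb}=\{X: M\le M_X\}=\bigcup_{N\ge M}V_N .
\]
The two descriptions agree because linear dependence is a closed condition. In particular,
\begin{equation}\label{eq:order}
X\in V_M\quad\Longrightarrow\quad M\le M_X .
\end{equation}

\section{Forest configurations and their varieties}\label{sec:config}

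We allow a configuration to have loops, multiple points, and lines with any number of points.

\begin{definition}\label{def:config}
A \emph{forest configuration} $\MC$ on $[n]$ consists of a set $Z\subseteq[n]$ of \emph{loops}, a partition of $[n]\setminus Z$ into nonempty sets called \emph{points}, a finite set of \emph{lines}, and an incidence relation between points and lines whose bipartite graph $T$ is a forest. Let $\MD(\MC)$ be the family of subsets of $[n]$ that contain a loop, two elements of one point, elements of three different points on one line, or any four elements.
\end{definition}

We say that a matrix $X$ \emph{vanishes on} a point $p$ if $x_v=0$ for all $v\in p$.

\begin{proposition}\label{prop:config}
Let $\MC$ be a forest configuration.
\begin{itemize}
\item[\rm(i)] $\MD(\MC)$ is the family of dependent sets of a matroid $M=M_\MC$, which has a realization in $\QQ^3$.
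\item[\rm(ii)] $V_M$ is irreducible, and contains every $X\in V_M^{\comb}$ that vanishes on no point of $\MC$.
\end{itemize}
\end{proposition}

\begin{proof}
Root each component of $T$ arbitrarily, and order the vertices so that parents precede children. The only possible earlier neighbor of a vertex is then its parent.

(i) Draw the points and lines in $\mathbb P^2(\QQ)$ in this order. Make each one distinct from the earlier ones, incident with its parent if it has one, and incident with no other earlier one. Require also that a new point avoid each line joining two earlier points, unless that line is its parent. This is possible because $\QQ$ is infinite: for a vertex with a parent, only finitely many positions are excluded, and a root has to avoid finitely many lines of the plane or the dual plane.

The incidences in the drawing are exactly the edges of $T$. If three points are collinear, then the line through the first two is the parent of the last. So three points are collinear if and only if they have a common neighbor in $T$. Assign to each $v\in p$ homogeneous coordinates of $p$, and to each loop the zero vector. The dependent sets of these vectors are those of $\MD(\MC)$.

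(ii) Equip $\CC^3$ with the bilinear dot product and the cross product. Take as parameters a matrix $A\in\CC^{d\times3}$, a scalar $\lambda_v$ for each $v\notin Z$, and a vector $t_w\in\CC^3$ for each vertex $w$ of $T$. Put
\begin{equation}\label{eq:param}
y_w=\begin{cases}t_w&\text{if $w$ is a root},\\ y_u\times t_w&\text{if $w$ has parent $u$},\end{cases}
\qquad\quad
x_v=\begin{cases}\lambda_vAy_p&\text{if $v$ belongs to the point $p$},\\ 0&\text{if $v\in Z$}.\end{cases}
\end{equation}
This defines a polynomial map $\varphi$ from an affine space to $\CC^{d\times n}$, so $\im\varphi$ is irreducible.

The vectors $y_p$ of the points on a line $\ell$ span at most a plane. Indeed, they are orthogonal to $y_\ell$, and if $y_\ell=0$ then they are all zero except possibly that of the parent of $\ell$. The other dependencies of $M$ are visible in \eqref{eq:param}, so $\im\varphi\subseteq V_M^{\comb}$.

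Conversely, suppose that $X\in V_M^{\comb}$ vanishes on no point. Choose an injective $A$ whose image contains the columns of $X$. For each point $p$, choose $y_p\ne0$ such that $Ay_p$ spans the columns indexed by $p$. For each line $\ell$, choose $y_\ell\neq0$ orthogonal to the vectors $y_p$ of its points, which span at most a plane. When $y\ne0$, the map $t\mapsto y\times t$ has kernel $\langle y\rangle$, and hence image $y^\perp$. We can therefore solve \eqref{eq:param} for all $t_w$ and $\lambda_v$, so $X\in\im\varphi$.

In particular, $\Gamma_M\subseteq\im\varphi\subseteq V_M^{\comb}$. Now $\Gamma_M$ is open in $V_M^{\comb}$, and nonempty by (i). It is thus dense in the irreducible set $\im\varphi$. Hence $V_M=\overline{\im\varphi}$, and both assertions follow.
\end{proof}

\section{Consecutive forest hypergraphs}\label{sec:forest}

Let $G$ be a forest on $[n]$.

\subsection{Prime collections.}\label{sec:prime}
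We recall the objects that index the components, and identify their matroids with those of forest configurations.

\begin{definition}\label{def:prime}
A \emph{collection} is a pair $\MS=(Z,F)$, where $Z\subseteq[n]$ and $F$ is a set of edges of $G-Z$. It is \emph{prime} if the following hold.
\begin{itemize}
\item[(P1)] Every $s\in Z$ has either at least three neighbors outside $Z$, or exactly two, each of which itself has a neighbor outside $Z$.
\item[(P2)] Every endpoint of an edge in $F$ also lies on an edge of $G-Z$ that is not in $F$.
\end{itemize}
\end{definition}

\begin{definition}\label{def:MS}
Let $\MS=(Z,F)$ be a collection. Its \emph{clouds} are the components of the graph $([n]\setminus Z,F)$, and its \emph{blocks} are the components of $(G-Z)-F$. Isolated vertices count as components.

A path \emph{crosses} a cloud if it uses an edge of the cloud and has both ends outside the cloud. A subset of $[n]\setminus Z$ is \emph{blocked} if two of its vertices lie in different components of $G-Z$ or are joined by a path that crosses a cloud. The dependent sets of $M_\MS$ are the sets containing an element of $Z$, two vertices of one cloud, an unblocked triple, or any four elements.
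\end{definition}

\begin{remark}
These are the prime collections and matroids of \cite[Definitions~6.3, 6.4, 6.6 and Proposition~6.8]{CGMM}. There, (P1) is imposed recursively on all subsets of $Z$. This is automatic, since shrinking $Z$ only adds neighbors outside it. Allowing one-vertex clouds does not affect $M_\MS$.
\end{remark}

Let $\MC_\MS$ be the configuration with loop set $Z$ whose points are the clouds and whose lines are the blocks, a cloud being incident with a block when they share a vertex.

\begin{lemma}\label{lem:dictionary}
For every collection $\MS$, the configuration $\MC_\MS$ is a forest configuration and $M_\MS=M_{\MC_\MS}$. In particular, $M_\MS$ is a matroid. Moreover, $\Delta_G\le M_\MS$.
\end{lemma}

\begin{proof}
The clouds and blocks are edge-disjoint subtrees of $G$, and each vertex of $G-Z$ lies in one cloud and one block. The incidences along a cycle of the incidence graph would therefore give distinct vertices of $G$. Joining consecutive ones inside their common cloud or block would give a closed trail in $G$, which is impossible.

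Let $v,w$ lie in different clouds. The pair $\{v,w\}$ is unblocked exactly when $v$ and $w$ are joined by a path in $G-Z$ that uses no edge of $F$ between leaving the cloud of $v$ and entering that of $w$. This says that some block meets both clouds. Since the incidence graph has no $6$-cycle, three points that are pairwise on common lines are all on one line. Hence $M_\MS=M_{\MC_\MS}$.

Finally, a $2$-path meets $Z$, contains an edge of $F$, or lies in a block. In each case it is dependent.
\end{proof}

\begin{example}\label{ex}
As in \cite[Example~6.21]{CGMM}, let $G$ have edges $12,23,45,56,78,89,14,47$, and take the prime collection $\MS=(\emptyset,\{14,47\})$. The blocks are $123$, $456$ and $789$, and the only cloud with more than one vertex is $147$. So $\MC_\MS$ consists of three lines through the point $147$.
\end{example}

\subsection{Irreducible components and minimal matroids.}\label{sec:decomp}
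We state the main theorem and derive it from three lemmas.

\begin{theorem}\label{thm:main}
Let $G$ be a forest on $[n]$, let $d\ge3$, and let $\MS$ range over the prime collections.
\begin{itemize}
\item[\rm(i)] Each $M_\MS$ is realizable over $\QQ$.
\item[\rm(ii)] $V_{\Delta_G}=\bigcup_\MS V_{M_\MS}$ is an irredundant irreducible decomposition. Equivalently, $\sqrt{I_{\Delta_G}}=\bigcap_\MS I_{M_\MS}$ is a minimal prime decomposition.
\item[\rm(iii)] The $M_\MS$ are distinct and are exactly the minimal matroids for $\Delta_G$, whether minimality is taken among all matroids or among the realizable ones.
\end{itemize}
\end{theorem}

The first lemma accounts for (P2), and the second for (P1).

\begin{lemma}\label{lem:edges}
Let $N\ge\Delta_G$ be a matroid with loop set $Z$. Then $N\ge M_{(Z,F)}$ for some collection $(Z,F)$ satisfying {\rm(P2)}.
\end{lemma}

\begin{proof}
Call a set $F$ of edges of $G-Z$ \emph{admissible} if, in $N$, each edge of $F$ is a parallel pair and each block of $(Z,F)$ has rank at most $2$. The set of all edges that are parallel pairs is admissible. Indeed, every remaining edge spans a flat of rank $2$, and two adjacent remaining edges span the same flat because their union is dependent. So all edges of a block span one flat.

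Take an inclusion-minimal admissible set $F$. If (P2) fails at the endpoint $v$ of $vw\in F$, then $\{v\}$ is a block. Removing $vw$ from $F$ merely adds $v$ to the block of $w$. This does not change the rank of that block, since $v$ is parallel to $w$, and so contradicts minimality. Hence (P2) holds.

Each cloud has rank $1$ and contains no loop. So the union of the clouds meeting a block has the same rank as the block, which is at most $2$. Since $N$ has rank at most $3$, Lemma~\ref{lem:dictionary} gives $N\ge M_{(Z,F)}$.
\end{proof}

\begin{lemma}\label{lem:cover}
Every $X\in V_{\Delta_G}$ lies in $V_{M_\MS}$ for some prime collection $\MS$.
\end{lemma}

\begin{proof}
We use induction on the size of $Z=\{v:x_v=0\}$. If $Z$ satisfies (P1), as the empty set does, then Lemma~\ref{lem:edges} gives a prime collection $\MS=(Z,F)$ with $M_X\ge M_\MS$. As $X$ vanishes on no cloud, Proposition~\ref{prop:config}(ii) gives $X\in V_{M_\MS}$.

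Otherwise, let $s\in Z$ violate (P1) and put $G'=G-(Z\setminus\{s\})$. If $s$ is isolated in $G'$, let $z$ be a nonzero vector in a $3$-dimensional space containing the columns of $X$. If not, then $s$ has a neighbor $b$ in $G'$ and at most one other neighbor there, which is a leaf of $G'$. In this case, every $2$-path of $G'$ containing $s$ also contains $b$, and we put $z=x_b$.

Replace $x_s$ by $\varepsilon z$. The rank stays at most $3$, and each $2$-path containing $s$ contains either another vertex of $Z$ or the dependent pair $\{s,b\}$. So the new matrix is in $V_{\Delta_G}$. For $\varepsilon\neq0$ it has fewer zero columns, and by induction lies in the closed set $\bigcup_{\MS\text{ prime}}V_{M_\MS}$. Now let $\varepsilon\to0$.
\end{proof}

\begin{lemma}\label{lem:incomparable}
Let $\MS=(Z,F)$ be a prime collection and $\MS'=(Z',F')$ a collection with $M_{\MS'}\le M_\MS$. Then $\MS'=\MS$.
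\end{lemma}

\begin{proof}
By (P2), every non-isolated vertex $a$ of $G-Z$ has a neighbor $a'\notin Z$ with $aa'\notin F$. As $G$ is a forest, $a$ and $a'$ lie in different clouds of $\MS$.

Take $X\in\Gamma_{M_{\MS'}}\subseteq V_{\Delta_G}$. Independent sets of $M_\MS$ index independent columns of $X$, so $Z'\subseteq Z$. Let $s\in Z$. Its neighbors outside $Z$ lie in different components of $G-Z$. If there are three of them, say $a,b,c$, then $\{a,b,c\}$ is independent in $M_\MS$, and the $2$-paths containing $s$ force
\[
x_s\in\langle x_a,x_b\rangle\cap\langle x_a,x_c\rangle\cap\langle x_b,x_c\rangle=0.
\]
Otherwise, by (P1), there are exactly two, say $a,b$, and both $a'$ and $b'$ exist. The triples $\{a',a,b\}$ and $\{a,b,b'\}$ are independent in $M_\MS$, so
\[
x_s\in\langle x_{a'},x_a\rangle\cap\langle x_a,x_b\rangle\cap\langle x_b,x_{b'}\rangle=\langle x_a\rangle\cap\langle x_b\rangle=0.
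\]
Thus $Z'=Z$.

An edge of $G-Z$ outside $F$ is independent in $M_\MS$, so $F'\subseteq F$. If $uv\in F\setminus F'$, then the path $u',u,v,v'$ lies in a block of $\MS'$ but crosses a cloud of $\MS$. Hence $\{u',u,v'\}$ is dependent in $M_{\MS'}$ and independent in $M_\MS$, a contradiction.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:dictionary} and Proposition~\ref{prop:config}, the matroid of any collection is realizable over $\QQ$, and its variety is irreducible and contained in $V_{\Delta_G}$. This gives (i). By Lemma~\ref{lem:cover}, the varieties of the prime collections cover $V_{\Delta_G}$. If $V_{M_\MS}\subseteq V_{M_{\MS'}}$ with $\MS$ prime, then $M_{\MS'}\le M_\MS$ by \eqref{eq:order}, so $\MS'=\MS$ by Lemma~\ref{lem:incomparable}. Together with the Nullstellensatz, this proves (ii).

Let $N\ge\Delta_G$ be any matroid. By Lemma~\ref{lem:edges}, $N\ge M_{\MS'}$ for some collection $\MS'$. By (ii), a realization of $M_{\MS'}$ lies in $V_{M_\MS}$ for some prime $\MS$. So $N\ge M_{\MS'}\ge M_\MS$ by \eqref{eq:order}. The matroids of distinct prime collections are incomparable by Lemma~\ref{lem:incomparable}, and they are realizable. This proves (iii).
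\end{proof}

\section{Components of combinatorial closures}\label{sec:comb}

Let $\MC$ be a forest configuration with incidence graph $T$. For a set $J$ of points, let $\MC_J$ be the forest configuration obtained by deleting $J$ from $T$ and making the elements of these points loops. Write $M_J$ for its matroid, and note that $M_J\ge M_\MC$.

\begin{definition}
A set $J$ of points is \emph{essential} if every $p\in J$ lies on at least three lines that each have two or more points outside $J$.
\end{definition}

\begin{theorem}\label{thm:comb}
As $J$ ranges over the essential sets, $V_{M_\MC}^{\comb}=\bigcup_J V_{M_J}$ is an irredundant irreducible decomposition.
\end{theorem}

\begin{proof}
Each $V_{M_J}$ is irreducible by Proposition~\ref{prop:config}, and lies in $V_{M_\MC}^{\comb}$. Let $X\in V_{M_\MC}^{\comb}$, and let $J$ be the set of points on which $X$ vanishes. We show by induction on $|J|$ that $X$ lies in the union. Proposition~\ref{prop:config}(ii) gives $X\in V_{M_J}$, which suffices if $J$ is essential.

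Otherwise, some $p\in J$ lies on at most two lines with two or more points outside $J$. Fix a $3$-dimensional space $E$ containing the columns of $X$. The columns belonging to each of these lines lie in a plane of $E$, so we can choose a nonzero $z\in E$ common to these planes. The columns belonging to any other line through $p$ have rank at most $1$. Replacing the columns of $p$ by $\varepsilon z$ therefore keeps $X$ in $V_{M_\MC}^{\comb}$. Apply the induction hypothesis for $\varepsilon\ne0$, and let $\varepsilon\to0$.

For irredundancy, suppose that $V_{M_J}\subseteq V_{M_K}$ with $J$ essential and $K\ne J$. Comparing loops gives $K\subsetneq J$. Choose $p\in J\setminus K$, an element $v\in p$, three lines $\ell_1,\ell_2,\ell_3$ through $p$, and elements $a_i,b_i$ of two different points of $\ell_i$ outside $J$. Let $\bar x\in\CC^3$ denote the first three coordinates of $x$, and consider the classical concurrency determinant
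\[
f(X)=\det\big(\bar x_{a_1}\times\bar x_{b_1},\ \bar x_{a_2}\times\bar x_{b_2},\ \bar x_{a_3}\times\bar x_{b_3}\big).
\]
On $V_{M_K}$, all three cross products are orthogonal to $\bar x_v$, which is nonzero on a dense subset. So $f$ vanishes on $V_{M_K}$. However, $\ell_1,\ell_2,\ell_3$ lie in different components of $T-J$, so we may use them as roots in the parametrization \eqref{eq:param} of $V_{M_J}$. Take $A$ to be the standard inclusion and $t_{\ell_i}=e_i$, and choose the other parameters so that $\bar x_{a_i},\bar x_{b_i}$ is a basis of $e_i^\perp$. This gives a matrix in $V_{M_J}$ with $f\ne0$, a contradiction.
\end{proof}

\begin{remark}
In \cite[Definition~5.1]{CGMM}, a configuration is forest-like if replacing each line by a path through its points gives a forest. The incidence graph uses a star with a new center in place of each path. This changes neither the number of components nor the number of edges minus the number of vertices. So every forest-like configuration is a forest configuration. An essential set contains only points lying on at least three lines, so Theorem~\ref{thm:comb} implies \cite[Theorem~5.14]{CGMM}.
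\end{remark}

\begin{corollary}\label{cor:redundant}
Let $\MS$ be a prime collection. The non-central components of $V_{M_\MS}^{\comb}$, that is, those other than $V_{M_\MS}$, are the varieties $V_{M_J}$ for the nonempty essential sets $J$ of $\MC_\MS$. Each is properly contained in an irreducible component of $V_{\Delta_G}$.
\end{corollary}

\begin{proof}
The first assertion is Theorem~\ref{thm:comb}. Each such $V_{M_J}$ is an irreducible subset of $V_{\Delta_G}$, so it lies in $V_{M_{\MS'}}$ for some prime $\MS'$. By \eqref{eq:order}, equality would force $M_{\MS'}=M_J>M_\MS$, contradicting the minimality of $M_{\MS'}$.
\end{proof}

\begin{example}
In Example~\ref{ex}, the only nonempty essential set consists of the cloud $147$. The corresponding component consists of the matrices of rank at most $3$ with $x_1=x_4=x_7=0$. Replacing $x_1$ by $\varepsilon x_2$ and $x_7$ by $\varepsilon x_8$ in a general such matrix shows that it lies in the component of $V_{\Delta_G}$ indexed by $(\{4\},\emptyset)$.
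\end{example}

\end{document}
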